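\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=3.2cm,right=3.2cm,bottom=3.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[$N$-continued fractions of rational numbers]{Length and equidistribution of $N$-continued fractions of rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

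\begin{abstract}
For every integer $N\ge2$ we determine the typical length of the $N$-continued fraction of a rational number in terms of its denominator. We also prove that the corresponding finite orbits of $x\mapsto N/x \bmod 1$ equidistribute. Both results come with polynomial large-deviation estimates. The constant in the length formula involves the entropy of the map and a Lyapunov exponent at each prime dividing $N$. The main step is an entropy formula for the associated matrix products, valid simultaneously at all these primes.
\end{abstract}

\maketitle

\section{Introduction}

In 1969, Heilbronn \cite{he} proved that the continued fractions of the reduced fractions with denominator $q$ have average length asymptotic to $\frac{12\log2}{\pi^2}\log q$. Dixon \cite{di} showed that this is also the length for almost all fractions, ordered by denominator. Much more is now known. The fluctuations are Gaussian \cite{hen,bv}, even for a fixed denominator \cite{fd}, and the finite orbits of the Gauss map equidistribute \cite{ds}.

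These results rely on the fact that the branches of the Gauss map have determinant $\pm1$. No common factor appears along an orbit, so the denominator of a rational number can be read from a derivative. For other determinants, common factors do appear. They are governed by congruences which the real dynamics does not see.

In this article we treat the basic family of maps of this kind. We follow the orbit of a rational number over the reals and over the relevant $p$-adic fields at once, in a bounded number of stages. An entropy formula shows that each stage loses only a subexponential factor in density, and large-deviation estimates absorb this loss at the next stage.

\subsection{Finite orbits ordered by denominator}
Fix an integer $N\ge2$, and let
\[
T:(0,1]\to[0,1),\qquad Tx=\frac Nx-\Big\lfloor\frac Nx\Big\rfloor .
\]
The digits $a_n=\lfloor N/T^{n-1}x\rfloor\ge N$ give the \emph{$N$-continued fraction}
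\[
x=\cfrac{N}{a_1+\cfrac{N}{a_2+\cdots}},
\]
see \cite{hm,aw,dkw}. The map $T$ preserves the probability measure
\[
d\mu=\frac{1}{\log(1+1/N)}\,\frac{dx}{x+N},
\]
whose entropy is $h=\int\log|T'|\,d\mu$. Consider the matrices
\[
M_a=\begin{pmatrix}-a&N\\1&0\end{pmatrix},\qquad A_n=M_{a_n}\cdots M_{a_1},
\]
and let $c_n$ be the greatest common divisor of the entries of $A_n$. We show in Lemma~\ref{lem:lyap} that the limit
\begin{equation}\label{eq:kappa}
\kappa=\lim_{n\to\infty}\frac1n\log\frac{N^n}{c_n^2}
\end{equation}
exists and is constant $\mu$-almost everywhere, and that $0<\kappa<h$.

For a rational $x\in(0,1]$, let $q(x)$ be its denominator in lowest terms. The orbit of $x$ reaches $0$ after a finite number $\ell(x)$ of steps. Define
\[
\mu_x=\frac1{\ell(x)}\sum_{i=0}^{\ell(x)-1}\delta_{T^ix},
\qquad
F(Q)=\{x\in\Q\cap(0,1):q(x)\le Q\}.
\]
Recall that $\#F(Q)\sim3Q^2/\pi^2$.

\begin{theorem}[Large deviations]\label{thm:ld}
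Let $N\ge2$ and $\epsilon>0$, and let $\mathcal U$ be a weak$^\ast$ neighbourhood of $\mu$ in the space of probability measures on $[0,1]$. There exists $\delta>0$ such that, for all large $Q$,
\[
\#\left\{x\in F(Q):\ \left|\frac{\ell(x)}{\log q(x)}-\frac2{h-\kappa}\right|>\epsilon
\ \text{ or }\ \mu_x\notin\mathcal U\right\}\le Q^{2-\delta}.
\]
\end{theorem}

\begin{theorem}[Mean length and equidistribution]\label{thm:equi}
Let $N\ge2$.
\begin{enumerate}
\item The average of $\ell$ over $F(Q)$ is asymptotic to $\frac{2}{h-\kappa}\log Q$.
\item Let $B_q$ be the set of reduced fractions in $(0,1)$ with denominator $q$. There are subsets $B'_q\subset B_q$ and a set of integers of density one such that, as $q\to\infty$ in this set, $\#B'_q/\#B_q\to1$ and
\[
\mu_{x_q}\to\mu,\qquad \frac{\ell(x_q)}{\log q}\to\frac{2}{h-\kappa}
\]
for every choice of $x_q\in B_q'$.
\end{enumerate}
\end{theorem}

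For the Gauss map the same definitions give $\kappa=0$, and $2/h$ is Heilbronn's constant. For every $N\ge2$ the constant is strictly larger than $2/h$. As $N\to\infty$ through the primes it tends to $1$, while $2/h$ tends to $0$; see Remark~\ref{rem:large}.

The closest earlier result is due to Iommi, Riquelme and Velozo \cite{irv}. They order the finite orbits of $T$ by the multiplier $|(T^{\ell(x)})'(x)|$, and obtain equidistribution and a length formula for that ordering. For the Gauss map the multiplier is $q(x)^2$. When $N\ge2$ it is not a function of the denominator, see \eqref{eq:height}, and to our knowledge no asymptotic formula for $\ell(x)$ in terms of $q(x)$ was known. Other algorithms with non-unimodular steps have been studied with transfer operators. These include the binary algorithm \cite{va,mo}, the least significant bit algorithm \cite{dmv}, whose analysis also involves a Lyapunov exponent, and the continued logarithm \cite{rvv}, whose analysis also uses a dyadic coordinate.

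Our argument gives no explicit value of $\delta$. We do not prove a central limit theorem, nor do we remove the exceptional denominators in Theorem~\ref{thm:equi}(b).

\subsection{An entropy formula}
For $x\in F(Q)$, counting fractions in intervals controls at most the first $\frac2h\log Q$ digits, since after that time a typical cylinder is shorter than $Q^{-2}$. As $\kappa>0$, a positive proportion of the orbit is still to come. To continue, we must show that orbits merge no more than the decrease of their denominators forces them to.

The merging is controlled by the lattice $\Lambda_n=c_n^{-1}A_n\Z^2$. The quotient $\Z^2/\Lambda_n$ is cyclic of order $N^n/c_n^2$. By \eqref{eq:kappa}, with high probability $\Lambda_n$ is one of $e^{\kappa n+o(n)}$ lattices. The next result says that it is spread over them as evenly as possible on the exponential scale. We write $H$ for Shannon entropy.

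\begin{theorem}[Entropy formula]\label{thm:entropy}
If $x$ has law $\mu$, then $H(\Lambda_n)/n\to\kappa$.
\end{theorem}

This is a counterpart, for a product of $p$-adic fields and for dependent digits, of the full-dimension case of the theorem of Hochman and Solomyak \cite{hs} on Furstenberg measures. From their work and from \cite{ho} we take the principle that excess entropy and arithmetic separation force local uniformity, as well as the use of three test points to recover a matrix. We implement it through a monotone conditional entropy in a finite group, and need no inverse theorem. The plan of restarting an argument at smaller and smaller heights, by means of the regularity of a $p$-adic random variable, is that of Tao's work on the Collatz map \cite{tao}.

\section{The map and its matrices}

In this section we collect the properties of the digits that we need, and study the action of the matrices $A_n$ at the primes dividing $N$.

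Unless otherwise stated, $x$ has law $\mu$, and $\PP$ and $\E$ refer to this law. The digits then form a stationary sequence. Implied constants may depend on $N$. Put
\[
f_a(y)=\frac Ny-a,\qquad \psi_a(y)=f_a^{-1}(y)=\frac N{a+y}.
\]
For a word $w=(a_1,\dots,a_n)$, let $A_w=M_{a_n}\cdots M_{a_1}$, let $f_w=f_{a_n}\circ\cdots\circ f_{a_1}$ be its M\"obius map, and let $\psi_w=f_w^{-1}$. On the \emph{cylinder} $I_w=\psi_w((0,1))$ we have $T^n=f_w$. Cylinders of the same length are disjoint, so distinct words of the same length define distinct M\"obius maps. We write $\PP(w)=\mu(I_w)$. Finally, $A_{i,j}=M_{a_j}\cdots M_{a_{i+1}}$, and $\F_n$ is the $\sigma$-algebra generated by $a_{n+1},a_{n+2},\dots$.

\subsection{Distortion and large deviations}
On $[0,1]$ we have $|\psi_a'|\le1/2$ and $|\psi_a''/\psi_a'|\le1$. Given $T^nx=z$, the probability that the first $n$ digits form the word $w$ is
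\[
\pi_w(z)=|\psi_w'(z)|\,\frac{z+N}{\psi_w(z)+N},
\]
and $\log\pi_w$ is $3$-Lipschitz. This has the following consequences.
\begin{enumerate}[label=(D\arabic*)]
\item There is an absolute constant $C\ge2$ such that $\pi_w/\PP(w)$ and $|\psi_w'|/\PP(w)$ lie in $[C^{-1},C]$. In particular, the joint law of $(a_1,\dots,a_n)$ and $T^nx$ is within a factor $C$ of the product of its marginals.
\item If $z$ and $z'$ have the same first $s$ digits, then $\pi_w(z)/\pi_w(z')=1+O(2^{-s})$.
\item Given $T^{n+s}x=z$, the probability of $w$ is $(1+o(1))\PP(w)$ as $s\to\infty$, uniformly in $n$, $w$ and $z$.
\end{enumerate}
For (D3) we use that $T$ is a full-branch Gibbs--Markov map. The iterates of its transfer operator with respect to $\mu$ therefore converge to the integral, uniformly on bounded sets of Lipschitz functions \cite{ad}. We apply this to $\pi_w/\PP(w)$. In particular $\mu$ is ergodic. By (D1), we also have $\PP(a_1=a)\asymp N/a^2$ and
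\begin{equation}\label{eq:wordentropy}
H(a_1,\dots,a_n)=hn+O(1).
\end{equation}

Our large-deviation estimates come from the following observation. Cut the digits into blocks of length $m$. Suppose that, given the earlier blocks, each block is required to avoid a set of words of $\PP$-measure at most $\theta$. By (D1) and a union bound, if $C\theta\le1$ then
\begin{equation}\label{eq:blocks}
\PP(\text{more than $\eta j$ of the first $j$ blocks fail})\le2^j(C\theta)^{\eta j}.
\end{equation}
This is at most $2^{-j}$ when $\theta$ is small in terms of $\eta$. We write $S_n\phi=\sum_{i<n}\phi\circ T^i$.

\begin{lemma}\label{lem:real}
Let $\phi$ be a continuous function on $[0,1]$, or let $\phi=\log|T'|$. For every $\epsilon>0$ there is $\delta>0$ such that, for large $n$, the words of length $n$ with
\[
\sup_{I_w}\Big|S_n\phi-n\int\phi\,d\mu\Big|>\epsilon n
\]
have total probability at most $e^{-\delta n}$.
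\end{lemma}

\begin{proof}
If $\phi$ is continuous, the oscillation of $S_m\phi$ on cylinders of length $m$ is $o(m)$. By the ergodic theorem, the blocks on which the deviation exceeds $\epsilon m/2$ have probability tending to $0$ as $m\to\infty$. Now apply \eqref{eq:blocks} with $\eta$ small and $m$ large.

For $\phi=\log|T'|$, the truncation $\min(\phi,R)$ extends continuously to $[0,1]$. The remainder is at most $\tau(a_1)$, where $\tau(a)=\max(2\log(a+1)-R,0)$. By (D1), the conditional expectation of $e^{\tau(a_i)/4}$ given the earlier digits tends to $1$ uniformly as $R\to\infty$. For large $R$, Markov's inequality shows that $\sum_{i\le n}\tau(a_i)>\epsilon n/3$ has exponentially small probability. The result follows from the continuous case.
\end{proof}

\subsection{Denominators and trees}
Let $p\mid N$, and let $v_p$ be the $p$-adic valuation. For a vector or a matrix, $v_p$ denotes the least valuation of an entry. We represent $y\in\mathrm P^1(\Q_p)$ by a primitive vector $\hat y\in\Z_p^2$, and set $\dist(y,z)=|\det(\hat y,\hat z)|_p$.

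The group $\mathrm{PGL}_2(\Q_p)$ acts on the tree of homothety classes of lattices in $\Q_p^2$; see \cite{se}. Let $o$ be the class of $\Z_p^2$. A vertex at distance $d$ from $o$ is the class of $\Z_p\hat y+p^d\Z_p^2$, where $y$ is determined up to distance $p^{-d}$. We fix such a $y$ and call it the \emph{direction} of the vertex. There are at most $2p^d$ vertices at distance $d$. A matrix $E\in\mathrm{GL}_2(\Z_p)$ fixes this vertex if and only if
\begin{equation}\label{eq:fix}
\Phi_E(\hat y):=\det(\hat y,E\hat y)\equiv0\pmod{p^d}.
\end{equation}
Over any field, the quadratic form $\Phi_E$ is zero exactly when $E$ is scalar.

\begin{lemma}\label{lem:three}
Let $\Phi$ be a binary quadratic form over $\Z_p$. Suppose that $p^d$ divides $\Phi(\hat y_i)$ for three points $y_1,y_2,y_3$ at mutual distances at least $p^{-r}$. Then all coefficients of $\Phi$ have valuation at least $d-2r$. In particular, if $\Phi\not\equiv0\pmod p$, then $\{y:v_p(\Phi(\hat y))>2r\}$ is covered by two balls of radius $p^{-r}$.
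\end{lemma}

\begin{proof}
Use the interpolation formula $\Phi=\sum_i\Phi(\hat y_i)\prod_{j\ne i}\det(\,\cdot\,,\hat y_j)/\det(\hat y_i,\hat y_j)$.
\end{proof}

For $A\in\mathrm{GL}_2(\Q_p)$, define
\[
d_p(A)=v_p(\det A)-2v_p(A),\qquad r_p(A,y)=v_p(A\hat y)-v_p(A),
\]
and $\sigma_p(A,y)=d_p(A)-2r_p(A,y)$. Then $d_p(A)$ is the distance from $o$ to $Ao$, and
\[
\sigma_p(AB,y)=\sigma_p(A,By)+\sigma_p(B,y).
\]
Write a scalar multiple of $A$ as $k_1\operatorname{diag}(1,p^{d_p(A)})k_2$, with $k_1,k_2\in\mathrm{GL}_2(\Z_p)$. We see that $0\le r_p(A,y)\le d_p(A)$, and that the set $\{y:r_p(A,y)\ge r\}$ is contained in a ball of radius $p^{-r}$. Moreover, if $y^+$ is the direction of $Ao$, then
\begin{equation}\label{eq:attract}
\dist(Ay,y^+)\le p^{-d_p(A)+r_p(A,y)}.
\end{equation}

Let $Y=\prod_{p\mid N}\mathrm P^1(\Q_p)$, with $\Q$ embedded diagonally. For $y\in Y$, put $\sigma(A,y)=\sum_{p\mid N}\sigma_p(A,y_p)\log p$.

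\begin{lemma}\label{lem:height}
If $w$ has length $n$ and $x\in I_w$ is rational, then
\begin{equation}\label{eq:height}
q(T^nx)^2=q(x)^2\,|f_w'(x)|^{-1}e^{\sigma(A_w,x)}.
\end{equation}
Denominators do not increase along orbits, and there is $C_0$ such that $\ell(x)\le C_0\log q(x)$ for every rational $x\in(0,1)$.
\end{lemma}

\begin{proof}
Let $x=u/v$ in lowest terms. Let $(u',v')$ be the image of $(u,v)$ under $A_w$, and let $c=\gcd(u',v')$, which divides $N^n$. Then $q(T^nx)=|v'|/c$, $|f_w'(x)|=N^nv^2/v'^2$ and $e^{\sigma(A_w,x)}=N^n/c^2$. This gives \eqref{eq:height}. The other assertions follow from $q(Tx)\le x\,q(x)$ and $x\cdot Tx=N-a_1x<N/(N+1)$.
\end{proof}

\subsection{Lyapunov exponents}

\begin{lemma}\label{lem:noatoms}
For every $\epsilon>0$ there are $k$ and $r$ such that
\[
\PP\big(\dist(A_ny,z)\le p^{-r}\big)\le\epsilon
\]
for all $n\ge k$, all $p\mid N$ and all $y,z\in\mathrm P^1(\Q_p)$.
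\end{lemma}

\begin{proof}
We first show that $\sup_{y,z}\PP(A_ky=z)\to0$ as $k\to\infty$. For a word $w$ of length $k$, let $\xi_w=\psi_w(\infty)$ and $\zeta_w=f_w(\infty)$. Then
\[
\xi_w=\psi_{a_1}\circ\cdots\circ\psi_{a_{k-1}}(0),\qquad
-N/\zeta_w=\psi_{a_k}\circ\cdots\circ\psi_{a_1}(0),
\]
and $\zeta_w\in[-a_k-1,-a_k]$. The product $(y-\xi_w)(f_w(y)-\zeta_w)$ is a rational constant. Evaluating it at a point of $I_w$, we see that its absolute value is at most
\[
2^{1-k}(N/a_k)(a_k+2)\le N2^{2-k}.
\]
Embed the field generated by $y$ and $z$ in $\mathbb C$. If $f_w(y)=z$, it follows that $\xi_w$ is within $O(2^{-k/2})$ of $y$, or $\zeta_w$ is within $O(2^{-k/2})$ of $z$. This remains true if $y$ or $z$ is $\infty$.

The first event has probability $O(2^{-k/2})$, because $|\xi_w-x|\le2^{1-k}$. The second confines $-N/\zeta_w$ to an interval of length $O(2^{-k/2})$. Fix $j$, and a finite set of words of length $j$ which contains $(a_k,\dots,a_{k-j+1})$ with probability at least $1-2^{-j}$. By stationarity this set can be chosen independently of $k$. For large $k$, the interval meets the closures of at most two of the corresponding cylinders. Each value of $(a_k,\dots,a_{k-j+1})$ has probability $O(2^{-j})$, so the second event has probability $O(2^{-j})$. Since $j$ is arbitrary, the claim follows.

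Choose $k$ such that the supremum is less than $\epsilon/C$. Then, for some $r$, we have $\PP(\dist(A_ky,z)\le p^{-r})\le\epsilon/C$ for all $y,z$. Otherwise, by Fatou's lemma, a limit point $(y,z)$ of counterexamples as $r\to\infty$ would satisfy $\PP(A_ky=z)\ge\epsilon/C$. For $n>k$, condition on the first $n-k$ digits and use (D1).
\end{proof}

\begin{lemma}\label{lem:lyap}
Let $p\mid N$.
\begin{enumerate}
\item There is $\chi_p>0$ such that $d_p(A_n)/n\to\chi_p$ almost surely and in $L^1$.
\item We have $\sup_{n,y}\PP(r_p(A_n,y)\ge r)\to0$ as $r\to\infty$.
\item For every $\epsilon>0$ there is $r$ such that, for all large $n$, the direction of $A_no$ lies in any given ball of radius $p^{-r}$ with probability at most $\epsilon$.
\end{enumerate}
Consequently, \eqref{eq:kappa} holds with $\kappa=\sum_{p\mid N}\chi_p\log p$, and $0<\kappa\le\log N<h$.
\end{lemma}

\begin{proof}
Take $k,r$ from Lemma~\ref{lem:noatoms}, and let $n\ge k$. Let $\Omega$ be the event $r_p(A_{k,n},A_ky)\ge r$. By (D1), $\PP(\Omega\mid\F_k)\le C\epsilon$. The cocycle identity and the subadditivity of $d_p$ give
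\[
r_p(A_n,y)\le kv_p(N)+r_p(A_{k,n},A_ky),
\]
and (b) follows.

The convergence in (a) follows from Kingman's theorem. To prove that $\chi_p>0$, we first check that $\E\,d_p(A_n)$ is unbounded. Suppose that it is at most $D$ for all $n$. Put $R=2CD$, and let $\tau$ be the first time at which $d_p(A_\tau)>2R$. Given the digits up to time $\tau\le n$, we have $d_p(A_{\tau,n})\le R$ with probability at least $1/2$. Hence
\[
\PP(\tau\le n)\le2\,\PP(d_p(A_n)>R)\le1/C\le1/2 .
\]
On the other hand, almost surely the digit $N+1$ occurs in arbitrarily long runs. Since $M_{N+1}$ is not nilpotent modulo $p$, we have $d_p(M_{N+1}^j)=jv_p(N)$. Thus $\tau<\infty$ almost surely, a contradiction.

Now let $\E'$ denote expectation for any law whose density with respect to $\PP$ lies in $[C^{-1},C]$. Since
\[
\sigma_p(A_n,y)\ge(1-2\cdot\mathbf 1_\Omega)\,d_p(A_{k,n})-2r-kv_p(N),
\]
we obtain
\[
\E'\sigma_p(A_n,y)\ge(C^{-1}-2C^2\epsilon)\,\E\,d_p(A_{n-k})-2r-kv_p(N).
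\]
For $\epsilon$ small and a suitable $n$, the right side is at least $1$. Apply this to successive blocks of length $n$, conditioning on the earlier ones. We get $\E\,d_p(A_{jn})\ge\E\,\sigma_p(A_{jn},y)\ge j$, so $\chi_p>0$.

By (a), (b) and \eqref{eq:attract}, the distance between the direction of $A_no$ and the point $A_n0$ tends to zero in probability. Thus (c) follows from Lemma~\ref{lem:noatoms}. Finally, $N^n/c_n^2=\prod_pp^{d_p(A_n)}$, and $|T'(x)|=N/x^2>N$ on $(0,1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:entropy}}

We argue by induction on a set $S$ of primes dividing $N$. Let $G=\prod_{p\in S}\mathrm{PGL}_2(\Q_p)$. It acts on the product of the corresponding trees, whose base point we again denote by $o$. For $t\ge2$, let $K_t\subset G$ be the image of $\prod_{p\in S}(1+p^t\mathrm M_2(\Z_p))$. This is a normal subgroup of finite index in $K_2$. Put $\kappa_S=\sum_{p\in S}\chi_p\log p$. We will prove that
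\begin{equation}\label{eq:HS}
H(A_no)/n\longrightarrow\kappa_S .
\end{equation}
When $S$ contains all the primes dividing $N$, the point $A_no$ and the lattice $\Lambda_n$ determine each other, and this is Theorem~\ref{thm:entropy}.

Counting vertices at given distances from $o$, we get from Lemma~\ref{lem:lyap}(a) that
\begin{equation}\label{eq:upper}
H(A_no)\le H(A_nK_2)\le\kappa_Sn+o(n).
\end{equation}
Let $P_n$ be the law of $A_no$. The same count shows that the variables $-\frac1n\log P_n(A_no)$ are at most $\kappa_S+o(1)$ in probability. They are uniformly integrable, since $A_no$ takes $e^{O(n)}$ values. Therefore \eqref{eq:HS} implies
\begin{equation}\label{eq:info}
-\tfrac1n\log P_n(A_no)\longrightarrow\kappa_S\quad\text{in probability}.
\end{equation}
Both statements are trivial for $S=\emptyset$. For the rest of this section $S$ is nonempty.

\subsection{Approximate invariance}
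Let $\G_n$ be the $\sigma$-algebra generated by the coset $A_nK_2$ and by $\F_n$. Note that $\G_{n+1}\subset\G_n$. Set $t_0=2+\max_pv_p(N)$, so that $M_a^{-1}K_{t_0}M_a\subset K_2$ for every digit $a$. The next lemma is where the inequality $h>\kappa$ is used.

\begin{lemma}\label{lem:branch}
There is $c_1>0$ such that, for arbitrarily large $j$, there exists $n'>j$ with
\[
H(A_{n'}K_{t_0}\mid a_1,\dots,a_j,\G_{n'})\ge c_1 .
\]
\end{lemma}

\begin{proof}
Let $L\to\infty$ and $J=C_1L$, where the integer $C_1$ will be chosen below. Consider the block $b=(a_{J+1},\dots,a_{J+L})$ and its matrix $B=A_{J,J+L}$. Let $\cO$ be the $\sigma$-algebra generated by the digits outside $b$, and set
\[
W_j=A_{J-j,J+L}K_2,\qquad 0\le j\le J .
\]
We claim that
\begin{equation}\label{eq:excess}
H(W_J\mid W_0,\cO)\ge\tfrac13(h-\kappa)L-o(L).
\end{equation}

Draw three copies of $(a_1,\dots,a_J)$, conditionally independent given $\F_J$, and let $R_1,R_2,R_3$ be their matrices. Let $\cO^\ast$ be generated by the three copies and $\F_{J+L}$. By (D1) and \eqref{eq:wordentropy}, $H(b\mid\cO^\ast)\ge hL-O(1)$.

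Fix $p\in S$. By the ergodic theorem, Lemma~\ref{lem:lyap} and (D1), there is a constant $C_2$, independent of $C_1$, such that the following hold with probability tending to $1$. The entries of $B$ have absolute value at most $e^{C_2L}$; each $d_p(R_i)$ is at least $\chi_pJ/2$; and the directions at $p$ of the three points $R_io$ are at mutual distances at least $p^{-L}$.

On this event, suppose that $B'$ is the matrix of another word of length $L$, that its entries obey the same bound, and that
\[
B'K_2=BK_2,\qquad B'R_iK_2=BR_iK_2\quad(i=1,2,3).
\]
Let $E$ be a primitive integer matrix proportional to $B^{-1}B'$. It is not scalar, and its entries are $O(e^{2C_2L})$. It belongs to $\mathrm{GL}_2(\Z_p)$ and fixes the three points $R_io$. By \eqref{eq:fix} and Lemma~\ref{lem:three}, the coefficients of the nonzero integral form $\Phi_E$ have valuation at least $\chi_pJ/2-2L$. This is impossible if $C_1$ is large enough, and we fix such a $C_1$.

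Hence $b$ can be recovered, with probability tending to $1$, from $\cO^\ast$, $W_0$ and the cosets $BR_iK_2$. A single digit has finite entropy, so by Fano's inequality and truncation each digit of $b$ has conditional entropy $o(1)$ given these data. It follows that
\[
hL-o(L)\le H(W_0)+\sum_{i=1}^3H(BR_iK_2\mid W_0,\cO^\ast)\le H(W_0)+3H(W_J\mid W_0,\cO).
\]
Together with \eqref{eq:upper}, this proves \eqref{eq:excess}.

Given $\cO$, the coset $W_{j+1}$ is determined by $A_{J-j,J+L}K_{t_0}$, by the choice of $t_0$. The chain rule gives
\[
H(W_J\mid W_0,\cO)\le\sum_{j=0}^{J-1}H(A_{J-j,J+L}K_{t_0}\mid W_j,\cO).
\]
Each term is at most $\log|K_2/K_{t_0}|$. So, for large $L$, some term with $j\ge\sqrt L$ is at least $c_1=(h-\kappa)/(4C_1)$. Removing $a_1,\dots,a_{J-j}$ from the conditioning does not decrease this term. By stationarity, the lemma follows with $n'=j+L$.
\end{proof}

Fix a representative of each coset of $K_2$, and write $A_n=gk$, where $g$ is the representative and $k\in K_2$. For $t\ge t_0$, let $\lambda_{n,t}$ be the conditional law of $kK_t$ given $\G_n$. It is a random probability measure on the finite group $K_2/K_t$. We write $\|\cdot\|$ for the $\ell^1$ norm.

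\begin{proposition}\label{prop:inv}
There is $c\in(0,1)$ with the following property. For every $t\ge t_0$ and $\eta>0$ there exists $n$ such that, with probability at least $c$, some $\gamma\in K_2\setminus K_{t_0}$ satisfies $\|\gamma\lambda_{n,t}-\lambda_{n,t}\|\le\eta$.
\end{proposition}

\begin{proof}
Let $e(n)=H(A_nK_t\mid\G_n)$, and let $n'>n$. Given $\G_n$, the cosets $A_nK_t$ and $A_{n'}K_t$ determine each other. Hence
\[
e(n)=H(A_{n'}K_t\mid\G_n)\le H(A_{n'}K_t\mid\G_{n'})=e(n')\le\log|K_2/K_t| .
\]
Thus $e(n)$ converges. Let $\nu$ and $\bar\nu$ be the conditional laws of $A_{n'}K_t$ given $\G_n$ and given $\G_{n'}$, respectively. By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
\E\|\nu-\bar\nu\|^2\le2(e(n')-e(n)),
\end{equation}
which tends to $0$ as $n\to\infty$, uniformly in $n'>n$.

Fix a large $s$. Take $j,n'$ from Lemma~\ref{lem:branch} with $j$ large, and put $n=j-s$. Let $x'$ be a conditionally independent copy of $x$ given $a_1,\dots,a_j$ and $\G_{n'}$. The two points have the same $A_n=gk$ and the same $\bar\nu$. Let $B,B'$ be their values of $A_{n,n'}$, and let $\lambda,\lambda'$ be their values of $\lambda_{n,t}$. The corresponding values of $\nu$ are $Bg\lambda$ and $B'g\lambda'$. Set
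\[
\gamma=g^{-1}B^{-1}B'g,\qquad\text{so that}\qquad A_{n'}(x)^{-1}A_{n'}(x')=k^{-1}\gamma k .
\]
Since the two points have the same coset $A_{n'}K_2$, we have $\gamma\in K_2$.

Given $\G_{n'}$, the coset $A_{n'}K_{t_0}$ takes at most $|K_2/K_{t_0}|$ values. By Lemma~\ref{lem:branch} and Fano's inequality, its values at $x$ and $x'$ differ with probability at least $2c$, where $c>0$ depends only on $c_1$ and $|K_2/K_{t_0}|$. In that case $\gamma\notin K_{t_0}$.

By \eqref{eq:pinsker}, if $j$ is large then
\[
\|\lambda-\gamma\lambda'\|=\|Bg\lambda-B'g\lambda'\|\le\eta/2
\]
with probability at least $1-c$. Finally, $T^nx$ and $T^nx'$ have the same first $s$ digits, so (D2) gives $\|\lambda-\lambda'\|=O(2^{-s})\le\eta/2$. The proposition follows.
\end{proof}

The elements $\gamma$ just obtained have long orbits on the tree.

\begin{lemma}\label{lem:orbit}
Let $p\in S$ and $\gamma=1+p^iX$, where $2\le i<t_0$ and $X\in\mathrm M_2(\Z_p)$ is not scalar modulo $p$. Let $k\in\mathrm{PGL}_2(\Z_p)$ and $\epsilon>0$. With probability tending to $1$ as $m\to\infty$, uniformly in $\gamma$ and $k$, the $\gamma$-orbit of the vertex $kA_mo$ in the tree at $p$ has at least $p^{\chi_pm}e^{-\epsilon m}$ elements.
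\end{lemma}

\begin{proof}
Since $i\ge2$, the binomial theorem gives $\gamma^n=1+np^iX_n$ with $X_n\in X+p\Z_p[X]$. Thus $X_n=\alpha+\beta X$, where $\alpha\in\Z_p$ and $\beta$ is a unit. By \eqref{eq:fix}, $\gamma^n$ fixes a vertex at distance $d$ with direction $y$ only if $p^d$ divides $np^i\Phi_X(\hat y)$. The orbit of this vertex therefore has at least $p^{d-t_0-v_p(\Phi_X(\hat y))}$ elements. For the vertex $kA_mo$, the valuation $v_p(\Phi_X(\hat y))$ is bounded in probability as $m\to\infty$, uniformly in $X$ and $k$, by Lemmas~\ref{lem:three} and~\ref{lem:lyap}(c). Now use Lemma~\ref{lem:lyap}(a).
\end{proof}

\subsection{The inductive step}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Assume \eqref{eq:HS}, and hence \eqref{eq:info}, for all proper subsets of $S$. Write $H_n=H(A_no)$. Fix a small $\epsilon>0$, let $m$ be large, and put $V=A_mo$. Choose $t\ge t_0$ such that $K_t$ fixes every possible value of $V$. Let $n_1$ be given by Proposition~\ref{prop:inv} for this $t$ and $\eta=\epsilon/|K_2/K_t|$. For $n\ge n_1$ put $R=A_{m,m+n}$. Then $A_{m+n}o=RV$, so
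\begin{equation}\label{eq:increment}
H_{m+n}-H_n=H(RV\mid Ro)-H(Ro\mid RV).
\end{equation}

We first bound the last term. In the tree at $p$, let $\rho_p$ be the length of the common part of the geodesics from $o$ to $V$ and from $o$ to $R^{-1}o$. We have $\rho_p=O(m)$. By Lemma~\ref{lem:lyap}(c) and (D1), $\E\rho_p=o(m)$, uniformly in $n$. On the geodesic from $RV$ to $o$, consider the vertex at distance $d_p(A_m)-\rho_p$ from $RV$. The vertex $Ro$ lies at distance $\rho_p$ from it. Hence $RV$, $d_p(A_m)$ and $\rho_p$ leave at most $2p^{\rho_p}$ possibilities for the component of $Ro$ at $p$. It follows that $H(Ro\mid RV)\le\epsilon m$ for large $m$.

Next, write $A_{m,m+n_1}=gk$ as above, and let $\G$ be generated by $g$ and $\F_{m+n_1}$. This $\sigma$-algebra determines $Ro$. Given $\G$, the points $RV$ and $kV$ determine each other. Therefore
\begin{equation}\label{eq:condG}
H(RV\mid Ro)\ge H(kV\mid\G).
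\end{equation}
We estimate the entropy of the conditional law of $kV$ in two ways.

First, this entropy is always at least $H_m-\epsilon m$. Indeed, condition further on $\F_m$, which determines $k$, and fix a large $s$. Given the digits $a_{m-s+1},\dots,a_m$, the points $V$ and $A_{m-s}o$ determine each other. By (D1), these digits have entropy $O(s)$, with or without the conditioning. By (D3), the conditional law of $A_{m-s}o$ is as close as we wish in $\ell^1$ to its unconditional law. Since $A_{m-s}o$ takes $e^{O(m)}$ values, the assertion follows.

Second, we obtain a better bound on an event of probability at least $c$. Let $\lambda$ be the conditional law of $kK_t$ given $\G$. By stationarity and Proposition~\ref{prop:inv}, with probability at least $c$ there is $\gamma\in K_2\setminus K_{t_0}$ with $\|\gamma\lambda-\lambda\|\le\eta$. Choose $p\in S$ whose component $\gamma_p$ does not belong to $K_{t_0}$. Then $\gamma_p$ has a representative as in Lemma~\ref{lem:orbit}. The factors of $K_2/K_t$ at the different primes have coprime orders, so $\gamma_p$ is a power of $\gamma$ modulo $K_t$. Averaging $\lambda$ over the powers of $\gamma_p$, we obtain a $\gamma_p$-invariant measure $\lambda'$ with $\|\lambda-\lambda'\|\le\epsilon$.

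Put $S'=S\setminus\{p\}$. Call a pair $(k,V)$ \emph{good} if the component of $V$ at $S'$ is a value of probability at most $e^{-(\kappa_{S'}-\epsilon)m}$, and the $\gamma_p$-orbit of $kV$ has at least $p^{\chi_pm}e^{-\epsilon m}$ elements. By the inductive hypothesis and Lemma~\ref{lem:orbit}, the good pairs have $(\lambda'\otimes P_m)$-measure at least $1-\epsilon$ for large $m$. The map $k\mapsto\gamma_pk$ preserves this measure and the set of good pairs, and it does not move the component of $kV$ at $S'$. Averaging over its powers, we find that for every point $W$,
\[
(\lambda'\otimes P_m)\{(k,V)\text{ good}:kV=W\}
\le p^{-\chi_pm}e^{\epsilon m}\,e^{-(\kappa_{S'}-\epsilon)m}=e^{-(\kappa_S-2\epsilon)m}.
\]
By (D1), the conditional law of $(kK_t,V)$ given $\G$ is at most $C\,\lambda\otimes P_m$. So the conditional law of $kV$ is bounded by the sum of a measure with atoms at most $Ce^{-(\kappa_S-2\epsilon)m}$ and a measure of mass at most $2C\epsilon$. Its atoms larger than $2Ce^{-(\kappa_S-2\epsilon)m}$ then have total mass at most $4C\epsilon$. Hence its entropy is at least $(\kappa_S-O(\epsilon))m$.

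Combining the two estimates with \eqref{eq:increment} and \eqref{eq:condG}, we get
\[
H_{m+n}-H_n\ge(1-c)H_m+c\kappa_Sm-O(\epsilon m)\qquad(n\ge n_1).
\]
Let $\alpha=\liminf H_n/n$. Summing along arithmetic progressions of difference $m$ gives $\alpha\ge(1-c)H_m/m+c\kappa_S-O(\epsilon)$. The constant $c$ does not depend on $m$ or $\epsilon$. Letting $m\to\infty$ and then $\epsilon\to0$, we obtain $\alpha\ge\kappa_S$. With \eqref{eq:upper}, this proves \eqref{eq:HS}.
\end{proof}

\section{Proofs of Theorem \ref{thm:ld} and Theorem \ref{thm:equi}}

From now on $S$ is the set of all primes dividing $N$. We first turn the entropy formula into an estimate with an exponentially small exceptional set.

\begin{proposition}\label{prop:typical}
For every $\epsilon>0$ there is $\delta>0$ such that, for all large $n$, there is a set $\cT_n$ of pairs $(w,y)$, with $w$ a word of length $n$ and $y\in Y$, having the following properties.
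\begin{enumerate}
\item For every $y\in Y$, we have $\PP\{w:(w,y)\notin\cT_n\}\le e^{-\delta n}$.
\item Whether $(w,y)\in\cT_n$ depends only on $w$ and on $\hat y$ modulo $N^n$.
\item If $(w,y)\in\cT_n$, then $|\sigma(A_w,y)-\kappa n|\le\epsilon n$.
\item For every $z\in Y$, we have $\PP\{w:(w,\psi_w(z))\in\cT_n\}\le e^{-(\kappa-\epsilon)n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta$ be small and then $m$ large. For a word $u$ of length $m$, call $(u,y)$ \emph{regular} if $P_m(A_uo)\le e^{-(\kappa-\eta)m}$ and, for every $p\mid N$,
\[
|d_p(A_u)-\chi_pm|\le\eta m,\qquad r_p(A_u,y_p)\le\eta m .
\]
By Lemma~\ref{lem:lyap} and \eqref{eq:info}, the probability that $(u,y)$ is not regular tends to $0$ as $m\to\infty$, uniformly in $y$. If $(u,\psi_u(z))$ is regular, then by \eqref{eq:attract} the direction of $A_uo$ at each $p$ is within $p^{-(\chi_p-2\eta)m}$ of $z_p$. This leaves $e^{O(\eta m)}$ possibilities for $A_uo$. Hence
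\begin{equation}\label{eq:oneblock}
\PP\{u:(u,\psi_u(z))\text{ is regular}\}\le e^{-(\kappa-O(\eta))m}\qquad(z\in Y).
\end{equation}

Cut $w$ into $j=\lfloor n/m\rfloor$ blocks $u_1,\dots,u_j$ followed by a shorter remainder. Set $y_1=y$ and $y_{i+1}=f_{u_i}(y_i)$. Let $\cT_n$ consist of the $(w,y)$ for which at most $\eta j$ of the pairs $(u_i,y_i)$ are not regular.

Property (a) follows from \eqref{eq:blocks}. Given $w$, membership in $\cT_n$ depends only on the valuations $v_p(A_i\hat y_p)$ for $i\le n$. These are at most $v_p(N^n)$, which gives (b). Property (c) follows from the cocycle identity, since any block contributes at most $m\log N$ in absolute value.

For (d), fix the set of positions of the regular pairs; there are at most $2^j$ choices. By (D1), $\PP(w)$ is at most $C^j$ times the product of the probabilities of the blocks and of the remainder. The point $y_{i+1}$ is determined by $z$ and by the digits after $u_i$. We may therefore sum over $u_1$, then over $u_2$, and so on, using \eqref{eq:oneblock} at each regular position. The total is at most
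\[
(2C)^je^{-(\kappa-O(\eta))(1-\eta)jm}\le e^{-(\kappa-\epsilon)n}.\qedhere
\]
\end{proof}

\subsection{One stage of the descent}
Fix a continuous function $\phi$ on $[0,1]$, and let $0<\epsilon\le1$. A rational $x\in(0,1)$ is \emph{$(n,\epsilon)$-typical} if it belongs to a cylinder $I_w$ of length $n$ such that $(w,x)\in\cT_n$ and, everywhere on $I_w$,
\begin{equation}\label{eq:goodword}
\Big|S_n\phi-n\int\phi\,d\mu\Big|\le\epsilon n,\qquad\big|\log|f_w'|-hn\big|\le\epsilon n .
\end{equation}
In that case $T^nx\in(0,1)$, and \eqref{eq:height} gives
\begin{equation}\label{eq:drop}
\Big|\log q(x)-\log q(T^nx)-\frac{h-\kappa}2\,n\Big|\le\epsilon n .
\end{equation}
Set $C_3=h+2+\log N$. We give each rational $x$ the weight $q(x)^{-2}$.

\begin{proposition}\label{prop:stage}
There is $\delta(\epsilon)>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item For every $Q\ge e^{C_3n}$, the rationals $x\in(0,1)$ with $e^{C_3n}\le q(x)\le Q$ which are not $(n,\epsilon)$-typical have total weight at most $e^{-\delta(\epsilon)n}\log Q$.
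\item For every rational $z\in(0,1)$, the $(n,\epsilon)$-typical rationals $x$ with $T^nx=z$ have total weight at most $e^{3\epsilon n}q(z)^{-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U\ge e^{C_3n}$ and $M=N^n$. We count the reduced fractions $u/v$ with $v\le U$ which are not typical. Fix the class of $(u,v)$ modulo $M$. By Proposition~\ref{prop:typical}(b), this fixes the set of words $w$ which satisfy \eqref{eq:goodword} and $(w,u/v)\in\cT_n$. Their cylinders have length at least $e^{-(h+1)n}$. The complement in $[0,1]$ of these cylinders is therefore a union of at most $e^{(h+1)n}+1$ intervals, some of which may be points. By Lemma~\ref{lem:real} and Proposition~\ref{prop:typical}(a), its length is $O(e^{-\delta n})$ for some $\delta\in(0,1)$.

There are at most $2U/M$ values of $v$ in the given class. For each of them, the number of $u$ in the given class with $u/v$ in the complement is $O(e^{-\delta n}U/M+e^{(h+1)n})$. Summing over at most $M^2$ classes, we obtain
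\[
O\big(e^{-\delta n}U^2+UMe^{(h+1)n}\big)=O(e^{-\delta n}U^2).
\]
A dyadic decomposition gives (a), with $\delta(\epsilon)=\delta/2$.

If $x=\psi_w(z)$ is typical, then \eqref{eq:height}, (D1) and Proposition~\ref{prop:typical}(c) give
\[
q(x)^{-2}=q(z)^{-2}|\psi_w'(z)|\,e^{\sigma(A_w,x)}\le Cq(z)^{-2}\,\PP(w)\,e^{(\kappa+\epsilon)n}.
\]
Now (b) follows by summing over $w$ and using Proposition~\ref{prop:typical}(d).
\end{proof}

\subsection{Proof of Theorem \ref{thm:ld}}
The neighbourhood $\mathcal U$ contains one defined by finitely many continuous functions. It is therefore enough to control $\ell(x)$ and $\int\phi\,d\mu_x$ for a single continuous $\phi$.

Fix a small $\eta>0$. Set $n=\lfloor\eta\log Q\rfloor$ and $J=\lceil2C_0/\eta\rceil$. By Lemma~\ref{lem:height}, for large $Q$ every $x\in F(Q)$ satisfies $\ell(x)\le Jn$. Choose $\epsilon_J,\epsilon_{J-1},\dots,\epsilon_0\in(0,\eta]$, in this order, such that
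\begin{equation}\label{eq:hierarchy}
3(\epsilon_0+\dots+\epsilon_{j-1})\le\tfrac12\delta(\epsilon_j)\qquad(1\le j\le J).
\end{equation}
These numbers do not depend on $Q$.

For $x\in F(Q)$, write $x_j=T^{jn}x$ when this is defined. We say that $x$ \emph{fails at stage $j$} if $x_i$ is $(n,\epsilon_i)$-typical for every $i<j$, while $q(x_j)\ge e^{C_3n}$ and $x_j$ is not $(n,\epsilon_j)$-typical. In that case $j\le J$ and $q(x_j)\le Q$. Apply Proposition~\ref{prop:stage}(a) to $x_j$, and then Proposition~\ref{prop:stage}(b) to $x_{j-1},\dots,x_0$. By \eqref{eq:hierarchy}, the points which fail at stage $j$ have total weight at most
\[
e^{3(\epsilon_0+\dots+\epsilon_{j-1})n}e^{-\delta(\epsilon_j)n}\log Q\le e^{-\delta(\epsilon_j)n/2}\log Q .
\]
Every point of $F(Q)$ has weight at least $Q^{-2}$. So there is $\delta>0$ such that, apart from at most $Q^{2-\delta}$ exceptions, the points $x\in F(Q)$ fail at no stage and satisfy $q(x)\ge Q^{1/2}$.

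Let $x$ be such a point. Since its orbit is finite, there is $j$ such that $x_i$ is $(n,\epsilon_i)$-typical for all $i<j$ and $q(x_j)<e^{C_3n}$. By Lemma~\ref{lem:height}, $\ell(x)=jn+O(n)$. Summing \eqref{eq:drop} and \eqref{eq:goodword} over the first $j$ stages gives
\begin{align*}
\log q(x)&=\frac{h-\kappa}{2}\,\ell(x)+O(\eta\,\ell(x)+n),\\
S_{\ell(x)}\phi(x)&=\ell(x)\int\phi\,d\mu+O_\phi(\eta\,\ell(x)+n).
\end{align*}
Both errors are $O_\phi(\eta\log q(x))$, with constants independent of $\eta$. Since $h>\kappa$, the theorem follows by taking $\eta$ small enough. \qed

\subsection{Proof of Theorem \ref{thm:equi}}
We have $\ell(x)\le C_0\log Q$ on $F(Q)$, and the average of $\log q(x)$ over $F(Q)$ is $\log Q+O(1)$. Thus (a) follows from Theorem~\ref{thm:ld}.

For (b), let $(\mathcal U_i)$ be a decreasing basis of neighbourhoods of $\mu$. Let $E_i$ be the set of rationals that are exceptional in Theorem~\ref{thm:ld} for $\epsilon=1/i$ and $\mathcal U=\mathcal U_i$. Let $D_i$ be the set of $q$ with $\#(B_q\cap E_i)>\#B_q/i$. The sets $D_i$ increase with $i$. Since $\#B_q=q^{1-o(1)}$, Theorem~\ref{thm:ld} shows that each $D_i$ has density zero.

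Choose $Q_1<Q_2<\cdots$ such that $\#(D_i\cap[1,Q])\le Q/i$ for all $Q\ge Q_i$. For $Q_i\le q<Q_{i+1}$, put $B_q'=B_q\setminus E_i$, and discard $q$ if $q\in D_i$. If $Q_i\le Q<Q_{i+1}$, then all discarded integers up to $Q$ lie in $D_i$. Hence the discarded integers have density zero, and the conclusion holds along the remaining ones. \qed

\begin{remark}\label{rem:large}
Let $N$ be prime. Then $\sigma(M_a,y)$ equals $-\log N$ if $y\in N\Z_N$, and $\log N$ otherwise. Given $y$, the condition $f_a(y)\in N\Z_N$ holds for at most one residue class of $a$ modulo $N$. By (D1), given the earlier digits, such a class has probability $O(1/N)$ with an absolute constant. By Lemma~\ref{lem:lyap}, $\kappa=\lim\frac1n\E\,\sigma(A_n,y)$, so $\kappa=(1-O(1/N))\log N$. On the other hand,
\[
h=\log N+2\int\log(1/x)\,d\mu=\log N+2+o(1).
\]
Therefore $2/(h-\kappa)\to1$ as $N\to\infty$ through the primes.
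\end{remark}

\begin{thebibliography}{DKW}

\bibitem[AD]{ad} J.~Aaronson and M.~Denker, \emph{Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps}, Stoch. Dyn. 1 (2001), 193--237.

\bibitem[AW]{aw} M.~Anselm and S.~H.~Weintraub, \emph{A generalization of continued fractions}, J. Number Theory 131 (2011), 2442--2460.

\bibitem[BV]{bv} V.~Baladi and B.~Vall\'ee, \emph{Euclidean algorithms are Gaussian}, J. Number Theory 110 (2005), 331--386.

\bibitem[DMV]{dmv} B.~Daireaux, V.~Maume-Deschamps and B.~Vall\'ee, \emph{The Lyapunov tortoise and the dyadic hare}, Discrete Math. Theor. Comput. Sci. Proc. AD (2005), 71--94.

\bibitem[DKW]{dkw} K.~Dajani, C.~Kraaikamp and N.~van der Wekken, \emph{Ergodicity of $N$-continued fraction expansions}, J. Number Theory 133 (2013), 3183--3204.

\bibitem[DS]{ds} O.~David and U.~Shapira, \emph{Equidistribution of divergent orbits and continued fraction expansion of rationals}, J. Lond. Math. Soc. 98 (2018), 149--176.

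\bibitem[Di]{di} J.~D.~Dixon, \emph{The number of steps in the Euclidean algorithm}, J. Number Theory 2 (1970), 414--422.

\bibitem[FD]{fd} \emph{Fixed denominator central limit theorems}, preprint (2026), arXiv:2612.32020.

\bibitem[HM]{hm} A.~Haas and D.~Molnar, \emph{Metrical Diophantine approximation for continued fraction like maps of the interval}, Trans. Amer. Math. Soc. 356 (2004), 2851--2870.

\bibitem[Hei]{he} H.~Heilbronn, \emph{On the average length of a class of finite continued fractions}, in Number Theory and Analysis, Plenum, New York, 1969, 87--96.

\bibitem[Hen]{hen} D.~Hensley, \emph{The number of steps in the Euclidean algorithm}, J. Number Theory 49 (1994), 142--182.

\bibitem[Ho]{ho} M.~Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014), 773--822.

\bibitem[HS]{hs} M.~Hochman and B.~Solomyak, \emph{On the dimension of Furstenberg measure for $SL_2(\mathbb R)$ random matrix products}, Invent. Math. 210 (2017), 815--875.

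\bibitem[IRV]{irv} G.~Iommi, F.~Riquelme and A.~Velozo, \emph{Equidistribution and thermodynamics at infinity}, arXiv preprint (2026).

\bibitem[Mo]{mo} I.~D.~Morris, \emph{A rigorous version of R.~P.~Brent's model for the binary Euclidean algorithm}, Adv. Math. 290 (2016), 73--143.

\bibitem[RVV]{rvv} P.~Rotondo, B.~Vall\'ee and A.~Viola, \emph{Analysis of the continued logarithm algorithm}, in LATIN 2018, Lecture Notes in Comput. Sci. 10807, Springer, 2018, 849--863.

\bibitem[Se]{se} J.-P.~Serre, \emph{Trees}, Springer, Berlin, 1980.

\bibitem[Ta]{tao} T.~Tao, \emph{Almost all orbits of the Collatz map attain almost bounded values}, Forum Math. Pi 10 (2022), e12.

\bibitem[Va]{va} B.~Vall\'ee, \emph{Dynamics of the binary Euclidean algorithm: functional analysis and operators}, Algorithmica 22 (1998), 660--685.

\end{thebibliography}

\end{document}
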